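# A short proof of the Hynd–Mawi theorem on equations with convex gradient constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hynd and Mawi on the equation $\max\{F(D^2u,x)-f,\,H(Du)\}=0$. A doubling of variables shows that $F(D^2u,x)=f$ wherever the Hessian is large. A Schauder-type iteration then bounds the Hessian. We use no penalization, Bernstein estimates or $W^{2,p}$ theory. The proof also gives a stronger result: $u\in W^{2,\infty}_{\rm loc}$ even when $F$ depends on $x$ and $f$ is only Lipschitz.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain, $f\in C(\overline\Omega)$ and $\varphi\in C(\partial\Omega)$. Let $H:\mathbb R^n\to\mathbb R$ be convex. We consider

$$\max\{F(D^2u,x)-f(x),\,H(Du)\}=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega. \tag{1}$$

All matrices are symmetric, and $\|\cdot\|$ is the operator norm. We assume that, for some $0<\lambda\le\Lambda$ and $\Upsilon>0$, and all $x,y\in\overline\Omega$:

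- **(F1)** $-\Lambda\operatorname{tr}Z\le F(X+Z,x)-F(X,x)\le-\lambda\operatorname{tr}Z$ whenever $Z\ge0$;
- **(F2)** $F(\cdot,x)$ is convex;
- **(F3)** $|F(X,x)-F(X,y)|\le\Upsilon(1+\|X\|)|x-y|$.

**Theorem 1.** *Suppose that some $\underline u\in C^2(\Omega)\cap C(\overline\Omega)$ and $\kappa>0$ satisfy*

$$\max\{F(D^2\underline u,x)-f(x),\,H(D\underline u)\}\le-\kappa\ \text{ in }\Omega,\qquad \underline u=\varphi\ \text{ on }\partial\Omega.$$

*(a) Problem (1) has a unique viscosity solution $u\in C(\overline\Omega)$.*

*(b) If $H(p)-\frac\theta2|p|^2$ is convex for some $\theta>0$, and $f\in W^{1,\infty}(\Omega)$, then*

$$u\in W^{1,\infty}(\Omega)\cap W^{2,\infty}_{\rm loc}(\Omega).$$

### Previous results

For linear operators and the constraint $|Du|\le g$, regularity was proved by Evans [E], Wiegner [W], and Ishii and Koike [IK]. Yamada [Y] treated maxima of finitely many linear operators. Hynd [H] treated linear operators with uniformly convex $H$.

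The general result is due to Hynd and Mawi [HM, Theorem 1.1]. Under (F1)–(F3) and one further structure condition on $F$, they prove:

1. statement (a);
2. $u\in W^{1,\infty}\cap W^{2,q}_{\rm loc}$ for all $q<\infty$, if $\theta I\le D^2H\le\Theta I$ a.e. and $f\in W^{1,\infty}$;
3. $u\in W^{2,\infty}_{\rm loc}$, if in addition $f\in W^{2,\infty}$ and $F$ is independent of $x$.

At the end of their Section 3 they explain why their method does not give the third statement when $F$ depends on $x$.

Later, Safdari [Sf] obtained $W^{2,\infty}$ regularity without strict convexity of the constraint, for equations with no dependence on $x$. Chen and Qian [CQ] obtained higher regularity for concave solutions of certain singular control problems. Neither result covers the Hynd–Mawi theorem, and I know of no earlier proof of it besides the original.

### What is new

Theorem 1 contains all three statements above. Indeed, if $H$ is convex and $D^2H\ge\theta I$ a.e., then $H-\frac\theta2|p|^2$ is convex, because the singular part of the measure $D^2H$ is nonnegative. Theorem 1 also removes both extra hypotheses of the third statement, the upper bound $\Theta$, and the further structure condition.

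The regularity proof in [HM] smooths the data and solves a penalized equation by Trudinger's existence theorem. It then derives three Bernstein estimates, applies a variant of Caffarelli's $W^{2,p}$ theorem, and passes to two limits. We replace this by two steps, both carried out on $u$ itself.

- **The equation $F=f$ holds wherever the Hessian is large** (Proposition 4). This is the main new observation.
- **Any function with this property has a locally bounded Hessian** (Proposition 5).

The second step is a viscosity version of a theorem on $W^{2,n}$ solutions of free boundary problems, due to Figalli and Shahgholian [FS] and Indrei and Minne [IM], following [ALS]. We do not use their theorem or the BMO estimates behind it. We prove the step directly by Caffarelli's polynomial iteration [CC, Chapter 8], in the spirit of Savin [Sv].

The first step is related to the monotonicity of the Hessian along characteristics, which is used for explicit obstacles in [Sf]. Lemma 2 is a matrix inequality of the kind introduced by Ishii and Lions [IL]. For part (a) we keep the convex combination argument of [HM].

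### Tools

A $C^2$ test function $\phi$ *touches $u$ from above (below)* at $x$ if $u-\phi$ has a local maximum (minimum) equal to $0$ there. We use the basic language of viscosity solutions [CIL] and four standard results. None of them is specific to gradient constraints or free boundaries.

**Crandall–Ishii lemma** [CIL, Lemma 3.1, Theorem 3.2]. Let $w$ and $-v$ be upper semicontinuous on $\overline\Omega$, and suppose that $w-v$ does not attain its maximum on $\partial\Omega$. Then for large $j$ there are $x_j,y_j\in\Omega$, $(p_j,X_j)\in\overline J^{2,+}w(x_j)$ and $(p_j,Y_j)\in\overline J^{2,-}v(y_j)$ such that $j|x_j-y_j|^2\to0$ and

$$X_j\xi\cdot\xi-Y_j\zeta\cdot\zeta\le3j|\xi-\zeta|^2\qquad\text{for all }\xi,\zeta\in\mathbb R^n.$$

**Perron's method** [CIL, Lemmas 4.2 and 4.4]. For a continuous degenerate elliptic equation, let $u$ be the supremum of all subsolutions that are upper semicontinuous on $\overline\Omega$ and at most $\varphi$ on $\partial\Omega$. Let $u^*$ and $u_*$ be its semicontinuous envelopes. If $u$ is bounded and $u^*\le\varphi$ on $\partial\Omega$, then $u^*$ is a subsolution and $u_*$ is a supersolution.

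**Krylov–Safonov estimate** [CC, Proposition 4.10]. Define the Pucci operators

$$\mathcal M^+(X)=2\Lambda\operatorname{tr}X^+-\tfrac\lambda2\operatorname{tr}X^-,\qquad \mathcal M^-(X)=-\mathcal M^+(-X).$$

The continuous functions $w$ on $B_1$ that satisfy $|w|\le1$, $\mathcal M^+(D^2w)\ge-2$ and $\mathcal M^-(D^2w)\le2$ in the viscosity sense form a locally equicontinuous family.

**Evans–Krylov theorem** [CC, Theorem 6.6]. Let $G=G(X)$ satisfy (F1) and (F2). Every bounded viscosity solution of $G(D^2v)=0$ in $B_1$ satisfies

$$\|v\|_{C^{2,\alpha}(\overline B_{1/2})}\le C\big(\sup|v|+|G(0)|\big),$$

where $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$.

## 2. A matrix inequality, and part (a)

**Lemma 2.** *Let $m>0$, and suppose that $X\xi\cdot\xi-Y\zeta\cdot\zeta\le m|\xi-\zeta|^2$ for all $\xi,\zeta$. If $d=|x-y|\le\lambda/(2\Upsilon)$, then*

$$F(Y,y)-F(X,x)\le\Upsilon d\Big(1+\frac{4\Upsilon}{\lambda}\,md-\|X\|\Big).$$

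*Proof.* Taking $\xi=\zeta$ gives $Y\ge X$. Choose a unit vector $\nu$ with $X\nu=\pm\|X\|\nu$. For $0\le t\le1$, take $\zeta=\nu$ and $\xi=(1\pm t)\nu$, with the same sign. This gives

$$\operatorname{tr}(Y-X)\ge(Y-X)\nu\cdot\nu\ge(2t\pm t^2)\|X\|-mt^2\ge t\|X\|-mt^2 .$$

By (F1) and (F3),

$$F(Y,y)-F(X,x)\le\lambda mt^2-\lambda t\|X\|+\Upsilon d(1+\|X\|).$$

Choose $t=2\Upsilon d/\lambda$. ∎

The term $-\|X\|$ is not needed for part (a), but it is the source of the Hessian bound in part (b).

**Comparison.** Let $w$ be a subsolution and $v$ a supersolution, with $w$ and $-v$ upper semicontinuous on $\overline\Omega$ and $w\le v$ on $\partial\Omega$. For $0<\tau<1$ put $w_\tau=\tau w+(1-\tau)\underline u$. If $\phi$ touches $w_\tau$ from above, then $(\phi-(1-\tau)\underline u)/\tau$ touches $w$ from above. By convexity, therefore,

$$\max\{F(D^2w_\tau,x)-f,\,H(Dw_\tau)\}\le-(1-\tau)\kappa$$

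in the viscosity sense.

Suppose that $w_\tau-v$ does not attain its maximum on $\partial\Omega$, and apply the Crandall–Ishii lemma. The inequality for $w_\tau$ gives $H(p_j)<0$, so the inequality for $v$ gives $F(Y_j,y_j)\ge f(y_j)$. Hence

$$(1-\tau)\kappa\le F(Y_j,y_j)-F(X_j,x_j)+f(x_j)-f(y_j).$$

By Lemma 2 with $m=3j$, the upper limit of the right side is at most $0$, a contradiction. Thus $w_\tau-v\le(1-\tau)\max_{\partial\Omega}(\varphi-v)$. Letting $\tau\to1$ gives $w\le v$. In particular, solutions are unique.

**Existence.** Let $u$ be the supremum in Perron's method, so that $u\ge\underline u$. Given $z\in\partial\Omega$, take a closed ball that meets $\overline\Omega$ only at $z$, and let $c$ be its center. Set

$$g(x)=|z-c|^{-\gamma}-|x-c|^{-\gamma},\qquad\gamma=n\Lambda/\lambda.$$

Then $g>0$ on $\overline\Omega\setminus\{z\}$. With $\nu=(x-c)/|x-c|$, we have $D^2g=\gamma|x-c|^{-\gamma-2}\big(I-(\gamma+2)\nu\otimes\nu\big)$. So (F1) gives, for $a>0$,

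$$F(aD^2g,x)\ge F(0,x)+2\lambda a\gamma|x-c|^{-\gamma-2}.$$

Given $\varepsilon>0$, for large $a$ the function $\varphi(z)+\varepsilon+ag$ is therefore a supersolution that exceeds $\varphi$ on $\partial\Omega$. By comparison it bounds $u$ from above.

Hence $u$ is bounded and $u^*=u_*=\varphi$ on $\partial\Omega$. Perron's method and comparison give $u^*\le u_*$, so $u$ is a continuous solution. This proves (a). ∎

## 3. The equation holds where the Hessian is large

Assume the hypotheses of (b). Since $H(D\underline u)<0$, we may subtract a linear function from $u$ and translate $H$ so that $H(0)<0$. Set

$$K=\{H\le0\},\qquad \ell(z)=\max_{p\in K}p\cdot z .$$

The set $K$ is compact and convex, and $H<0$ on $\tau K$ for $0<\tau<1$.

**The Lipschitz bound.** We have $H(Du)\le0$ in the viscosity sense. Suppose $\overline B_s(y)\subset\Omega$, and let $a$ exceed both $\max_K|p|$ and $2\sup|u|/s$. Then $u(x)-a|x-y|$ can attain its maximum over $\overline B_s(y)$ only at $x=y$. So $u$ is locally Lipschitz.

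A first-order viscosity inequality holds at every point of differentiability, so $Du\in K$ a.e. Thus $u\in W^{1,\infty}(\Omega)$. Integrating along almost every segment and using continuity, we obtain

$$u(x)\le u(y)+\ell(x-y)\qquad\text{whenever }[x,y]\subset\Omega. \tag{2}$$

**Lemma 3.** *There is $R>0$ such that, for each $z\ne0$, some $p\in K$ satisfies*

$$\ell(z+\xi)\le\ell(z)+p\cdot\xi+\frac{R}{2|z|}|\xi|^2\qquad\text{for all }\xi\in\mathbb R^n.$$

*Proof.* Let $L$ be the Lipschitz constant of $H$ on $K$, and let $R=2L/\theta$. Choose $p\in K$ with $p\cdot z=\ell(z)$, and let $q\in K$.

We have $H(\frac{p+q}2)\le-\frac\theta8|q-p|^2$, while $H=0$ on $\partial K$. So $K$ contains the ball of radius $|q-p|^2/(4R)$ about $\frac{p+q}{2}$. Hence

$$p\cdot z\ge\frac{p+q}2\cdot z+\frac{|z|}{4R}|q-p|^2.$$

It follows that

$$(q-p)\cdot(z+\xi)\le|q-p||\xi|-\frac{|z|}{2R}|q-p|^2\le\frac{R}{2|z|}|\xi|^2 .$$

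Take the maximum over $q\in K$. ∎

It remains to bound $D^2u$ near an arbitrary point of $\Omega$, which we take as the origin. On a ball $\overline B_{2r}\subset\Omega$, the operator $F-f$ satisfies (F1)–(F3) with $\Upsilon+\|Df\|_\infty$ in place of $\Upsilon$. So we may assume that $f=0$. We also shrink $r$ so that $4r\le\lambda/(2\Upsilon)$. Lemma 2 then applies to all $x,y\in\overline B_{2r}$.

**Proposition 4.** *There is a constant $N$ with the following property. If $\phi$ touches $u$ from below at $x_0\in B_r$ and $F(D^2\phi(x_0),x_0)<0$, then $\|D^2\phi(x_0)\|\le N$.*

*Proof.* Replace $\phi$ by its second-order Taylor polynomial at $x_0$ minus $\varepsilon|x-x_0|^2$, and let $\varepsilon\to0$ at the end. We may thus assume that $X=D^2\phi$ is constant and that, for some closed ball $U\subset B_r$ centered at $x_0$,

$$\phi<u\ \text{ on }U\setminus\{x_0\},\qquad F(X,\cdot)<0\ \text{ on }U .$$

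Consider

$$\Psi(x,y)=u(y)+\tau\ell(x-y)-\phi(x)\qquad\text{on }U\times\overline B_{2r}.$$

For $\tau=1$, (2) shows that $\Psi>0$ on the compact set $\partial U\times\overline B_{2r}$. Fix $\tau\in(0,1)$ for which this remains true, and let $(x,y)$ minimize $\Psi$.

Since $u$ is a supersolution and $F(X,x_0)<0$, we have $H(D\phi(x_0))\ge0$. Thus $D\phi(x_0)\notin\tau K$, and so $\tau\ell(\xi)<D\phi(x_0)\cdot\xi$ for some $\xi$. Then $\Psi(x_0+t\xi,x_0)<0$ for small $t>0$, so the minimum is negative. Hence $x\notin\partial U$. Also $x\ne y$, because $\Psi\ge0$ on the diagonal.

Put $m=R/|x-y|$. By Lemma 3 and the inequality $\Psi(x+\xi,y+\zeta)\ge\Psi(x,y)$, there is $p\in\tau K$ such that

$$u(y+\zeta)-u(y)\ge\phi(x+\xi)-\phi(x)-p\cdot(\xi-\zeta)-\frac m2|\xi-\zeta|^2 \tag{3}$$

whenever $x+\xi\in U$ and $y+\zeta\in\overline B_{2r}$. Taking $\zeta=0$ shows that

$$D\phi(x)=p,\qquad X\le mI .$$

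*Case 1: $y\in\partial B_{2r}$.* Then $|x-y|\ge r$, so $X\le aI$ with $a=R/r$. By (F1),

$$\lambda\|aI-X\|\le F(X,x)-F(aI,x)<-F(aI,x).$$

Hence $\|X\|\le a+\lambda^{-1}\sup_{B_r}|F(aI,\cdot)|$.

*Case 2: $y\in B_{2r}$.* Define a matrix $Y$ by

$$Y\zeta\cdot\zeta=\max_{\xi}\big\{X\xi\cdot\xi-2m|\xi-\zeta|^2\big\}.$$

Since $X\le mI$, the maximum is attained at $\xi=2m(2mI-X)^{-1}\zeta$, which is linear in $\zeta$. With this $\xi$, (3) gives

$$u(y+\zeta)\ge u(y)+p\cdot\zeta+\tfrac12Y\zeta\cdot\zeta\qquad\text{for small }\zeta .$$

Since $u$ is a supersolution and $H(p)<0$, we get $F(Y,y)\ge0$. Now apply Lemma 2 with $2m$ in place of $m$:

$$0<F(Y,y)-F(X,x)\le\Upsilon|x-y|\Big(1+\frac{8\Upsilon R}{\lambda}-\|X\|\Big).$$

Hence $\|X\|\le1+8\Upsilon R/\lambda$.

Take $N$ to be the larger of the two bounds. ∎

## 4. Equations that hold where the Hessian is large

Our solution satisfies $F(D^2u,x)\le0$ for every test function touching from above. In view of Proposition 4, the next result completes the proof of Theorem 1.

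**Proposition 5.** *Let $F$ satisfy (F1)–(F3) on $B_r$, and let $u\in C(\overline B_r)$. Suppose that the viscosity inequalities for $F(D^2u,x)=0$ hold for all test functions whose Hessian at the touching point has norm greater than $N$. Then $D^2u\in L^\infty(B_{r/2})$.*

For a function $g$ on matrices, we write $|G(D^2u)|\le g(D^2u)$ to mean the following. If $X$ is the Hessian of a test function at a touching point, then $G(X)\le g(X)$ when it touches from above, and $G(X)\ge-g(X)$ when it touches from below.

Given $u$, an operator $G=G(X)$ and $e>0$, call a quadratic polynomial $P$ an *$e$-fit on $B_s$* if

$$|u-P|\le es^2\ \text{ on }B_s,\qquad |G(D^2P)|\le e .$$

**Lemma 6.** *There are $\rho,\delta\in(0,\frac12]$ and $C_0>0$, depending only on $n,\lambda,\Lambda$, with the following property. Let $G=G(X)$ satisfy (F1) and (F2), let $u$ be continuous, and let $P$ be an $e$-fit on $B_s$. If*

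$$|G(D^2u)|\le\delta\big(e+\|D^2u-D^2P\|\big)\quad\text{in }B_s, \tag{4}$$

*then there is an $\frac e2$-fit $Q$ on $B_{\rho s}$ with $\|D^2Q-D^2P\|\le C_0e$.*

*Proof.* Replace $u$ by $(u-P)(sx)/(es^2)$ and $G$ by $G(D^2P+eX)/e$. We may then assume that $P=0$ and $e=s=1$.

By the Evans–Krylov theorem we can fix $C_0$ and $\rho$ as follows. Whenever $G(D^2v)=0$ in $B_1$, with $|v|\le1$ and $|G(0)|\le1$, the second-order Taylor polynomial $Q$ of $v$ at $0$ satisfies

$$\|D^2Q\|\le C_0,\qquad G(D^2Q)=0,\qquad |v-Q|\le\rho^2/4\ \text{ on }B_\rho .$$

If no $\delta$ works, there are counterexamples $u_j,G_j$ with $\delta_j\to0$. By (F1),

$$\mathcal M^-(X)+\tfrac\lambda2\|X\|\le G_j(0)-G_j(X)\le\mathcal M^+(X)-\tfrac\lambda2\|X\| .$$

Once $\delta_j\le\min\{1,\lambda/2\}$, (4) therefore gives $\mathcal M^+(D^2u_j)\ge-2$ and $\mathcal M^-(D^2u_j)\le2$. By the Krylov–Safonov estimate, the $u_j$ are locally equicontinuous. The $G_j$ are uniformly Lipschitz by (F1), and $|G_j(0)|\le1$.

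Along a subsequence, then, $u_j\to v$ and $G_j\to G$ locally uniformly. The stability of viscosity inequalities, applied to (4), gives $G(D^2v)=0$. For large $j$, the Taylor polynomial $Q$ of $v$ is a $\frac12$-fit on $B_\rho$ for $u_j$ and $G_j$. This is a contradiction. ∎

We now iterate the lemma. While the Hessian of the fit is large, the error halves at each step, so the increments of the Hessian are summable. When the Hessian is not large, we reset the error to its initial value.

*Proof of Proposition 5.* Set

$$b=\sup\{|F(X,x)|:\|X\|\le N,\ x\in B_r\},\qquad C_1=2+2C_0,$$

$$s_0=\min\Big\{\frac r2,\ \frac{\delta}{2\Upsilon(1+C_1)}\Big\},\qquad s_k=\rho^ks_0,\qquad E=\max\Big\{1,\ N,\ \frac{2b}\delta,\ \frac{\sup|u|}{s_0^2}\Big\}.$$

Fix $x_0\in B_{r/2}$ and let $G=F(\cdot,x_0)$. By the hypothesis and (F3),

$$|G(D^2u)|\le b\,\mathbf 1_{\{\|D^2u\|\le N\}}+\Upsilon s_k\big(1+\|D^2u\|\big)\quad\text{in }B_{s_k}(x_0). \tag{5}$$

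We construct $e_k$-fits $P_k$ on $B_{s_k}(x_0)$, with Hessians $A_k$, such that:

- **(I)** $2^{-k}E\le e_k\le E$;
- **(II)** $e_k=E$ or $\|A_k\|>2E$;
- **(III)** $\|A_k\|+2C_0e_k\le C_1E$.

Start with $P_0=0$ and $e_0=E$. Given $P_k$ and $e_k$, write $g(X)=e_k+\|X-A_k\|$. If $\|X\|\le N$, then (II) and $N\le E$ give $g(X)\ge E$. Hence, for every $X$,

$$b\,\mathbf 1_{\{\|X\|\le N\}}\le\tfrac\delta2\,g(X).$$

By (III), (I) and the choice of $s_0$,

$$\Upsilon s_k(1+\|X\|)\le\Upsilon s_0\,2^{-k}\big((1+C_1)E+\|X-A_k\|\big)\le\tfrac\delta2\,g(X).$$

Thus (5) implies (4). Lemma 6 gives an $\frac{e_k}2$-fit $P_{k+1}$ on $B_{s_{k+1}}(x_0)$ with $\|A_{k+1}\|\le\|A_k\|+C_0e_k$. Put

$$e_{k+1}=\begin{cases}E&\text{if }\|A_{k+1}\|\le2E,\\ e_k/2&\text{otherwise.}\end{cases}$$

Since $e_{k+1}\ge e_k/2$, the polynomial $P_{k+1}$ is an $e_{k+1}$-fit. Properties (I) and (II) are immediate. In the first case, (III) holds by the definition of $C_1$. In the second case it holds because

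$$\|A_{k+1}\|+2C_0e_{k+1}\le\|A_k\|+2C_0e_k .$$

This completes the induction.

For $0<|h|<s_0$, choose $k$ with $s_{k+1}\le|h|<s_k$. Comparing $u$ with $P_k$ gives

$$|u(x_0+h)+u(x_0-h)-2u(x_0)|\le\|A_k\||h|^2+4Es_k^2\le(C_1+4\rho^{-2})E\,|h|^2 .$$

The constant does not depend on $x_0\in B_{r/2}$. Divide by $|h|^2$ and let $h\to0$ along a unit vector $\nu$. The distribution $\partial_{\nu\nu}u$ is then a function on $B_{r/2}$ bounded by $(C_1+4\rho^{-2})E$. By polarization, $D^2u\in L^\infty(B_{r/2})$.

This proves Proposition 5, and with it Theorem 1. ∎

## References

[ALS] J. Andersson, E. Lindgren, H. Shahgholian, *Optimal regularity for the no-sign obstacle problem*, Comm. Pure Appl. Math. 66 (2013), 245–262.

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

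[CQ] X. Chen, S. Qian, *Regularity of concave singular control value functions*, arXiv:2609.23028.

[E] L. C. Evans, *A second order elliptic equation with gradient constraint*, Comm. Partial Differential Equations 4 (1979), 555–572.

[FS] A. Figalli, H. Shahgholian, *A general class of free boundary problems for fully nonlinear elliptic equations*, Arch. Ration. Mech. Anal. 213 (2014), 269–286.

[H] R. Hynd, *Analysis of Hamilton–Jacobi–Bellman equations arising in stochastic singular control*, ESAIM Control Optim. Calc. Var. 19 (2013), 112–128.

[HM] R. Hynd, H. Mawi, *On Hamilton–Jacobi–Bellman equations with convex gradient constraints*, Interfaces Free Bound. 18 (2016), 291–315. Statements are quoted from arXiv:1412.6202.

[IK] H. Ishii, S. Koike, *Boundary regularity and uniqueness for an elliptic equation with gradient constraint*, Comm. Partial Differential Equations 8 (1983), 317–346.

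[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[IM] E. Indrei, A. Minne, *Regularity of solutions to fully nonlinear elliptic and parabolic free boundary problems*, arXiv:1403.4300.

[Sf] M. Safdari, *Double obstacle problems and fully nonlinear PDE with non-strictly convex gradient constraints*, arXiv:1907.04683.

[Sv] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007), 557–578.

[W] M. Wiegner, *The $C^{1,1}$-character of solutions of second order elliptic equations with gradient constraint*, Comm. Partial Differential Equations 6 (1981), 361–371.

[Y] N. Yamada, *The Hamilton–Jacobi–Bellman equation with a gradient constraint*, J. Differential Equations 71 (1988), 185–199.
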